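\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\re}{\rho^{(\eps)}}
\newcommand{\Fe}{\vec F^{(\eps)}}
\newcommand{\Je}{\vec J^{(\eps)}}
\newcommand{\Ge}{G^{(\eps)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{\Large\bf A short existence proof for the two-dimensional\\ pseudo-gravity model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit a convection--diffusion equation which describes a flat cloud of cold atoms subject to a singular, non-potential attraction. Barr\'e, Crisan and Goudon have shown that, for small mass, the solutions of a regularized equation converge to a solution of the model. We give a short proof of this theorem, with the same threshold on the mass. One entropy inequality bounds the density, without iteration. The marginals of the density then bound the force, and strong convergence follows from the Duhamel formula and Scheff\'e's lemma. The moment bound used in the original proof is relaxed to tightness of the data, which is necessary. The same estimates give uniqueness with no symmetry assumption.
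\end{abstract}

\noindent{\small{\bf Key words.} Attractive forces. Convection--diffusion equations. Entropy methods.}

\section{Introduction}

The atoms in a magneto-optical trap screen each other from the laser beams, which produces an attraction along each beam \cite{Dal}. When the cloud is flattened onto a plane, its density $\rho(x,y,t)\geq0$ is modelled by
\begin{equation}\label{pde}
\partial_t\rho=\nabla\cdot\big(D\nabla\rho-\vec F[\rho]\rho\big),\qquad \rho\big|_{t=0}=\rho_0,
\end{equation}
where $D>0$ and $\vec F=(F_x,F_y)$ is given by
\begin{equation}\label{force}
F_x[f](x,y)=-\int\sgn(x-x')f(x',y)\ud x',\qquad
F_y[f](x,y)=-\int\sgn(y-y')f(x,y')\ud y'.
\end{equation}
We have $\nabla\cdot\vec F[f]=-4f$, as in the Keller--Segel system. However, $\vec F[f]$ is in general not a gradient, and each of its components is smoother than $f$ in one direction only.

Barr\'e, Crisan and Goudon \cite{BCG} approximate \eqref{pde} by
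\begin{equation}\label{reg}
\partial_t\rho=\nabla\cdot\big(D\nabla\rho-\Fe[\rho]\rho\big),\qquad
\Fe[f]=\vec F[\Ge\star f],\qquad \Ge(z)=\frac{e^{-|z|^2/(2\eps^2)}}{2\pi\eps^2},
\end{equation}
with $z=(x,y)$. Let $C_2$ be the constant in the Gagliardo--Nirenberg--Sobolev inequality \cite{Nir}
\begin{equation}\label{GNS}
\iint u^3\ud z\leq C_2\iint u\ud z\iint|\nabla u|^2\ud z,\qquad 0\leq u\in L^1(\R^2)\cap H^1(\R^2).
\end{equation}
Their main result \cite[Th.~4.1]{BCG} concerns uniformly bounded data with mass at most $M_0$. It asserts that, if
\begin{equation}\label{small}
D>2C_2M_0,
\end{equation}
then a subsequence of the solutions of \eqref{reg} converges strongly, as $\eps\to0$, to a solution of \eqref{pde}.\footnote{Numbering and comparisons refer to the arXiv version of \cite{BCG}. The factor $D$ is missing where the regularized equation is first displayed there, but it is present in the analysis.} Their proof, the only one we know of, combines moment estimates, a Moser--Alikakos iteration \cite{Ali}, the Schauder theorem and the Aubin--Simon lemma.

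We prove this result, as Theorem~\ref{main} below, with none of these tools. One correction to the statement is needed. The proof in \cite{BCG} uses a bound on the second moments of the data, which is not listed among the hypotheses, and the statement is false if the mass is allowed to escape to infinity. We assume only that the data are tight, and Remark~\ref{rk} shows that nothing weaker is possible. The argument runs as follows.
\begin{enumerate}
\item Bound the density. We deform the $L^2$ energy into an entropy which is still dissipated under \eqref{small}, and which forbids values above a level $K$. This is done in Section~\ref{sec:entropy}.
\item Bound the force. It is dominated by the marginals of $\rho$, and these solve one-dimensional heat equations with bounded fluxes. Hence $|\Fe|\leq C/\sqrt t$, see Section~\ref{sec:marg}.
\item Solve the regularized problem, by the contraction principle. Section~\ref{sec:reg} contains this routine step.
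\item Pass to the limit, in Section~\ref{sec:conv}. The Duhamel formula turns weak-$\star$ convergence of the fluxes into pointwise convergence of the densities. Conservation of mass then gives convergence in $L^1$.
\end{enumerate}
Section~\ref{sec:uniq}, which is not needed for the main theorem, adds uniqueness and convergence of the whole sequence. In \cite[Th.~4.5, Cor.~4.6]{BCG} these require symmetric data with Gaussian-type decay.

Several ideas come from earlier work. Combining an entropy identity with \eqref{GNS} goes back to J\"ager and Luckhaus \cite{JL}, see also \cite{BDP}, and it is the origin of \eqref{small} in \cite{BCG}. The second estimate in \eqref{Fest}, and its use to identify the limit, are essentially those of \cite[Sect.~4.1]{BCG}. For cross-diffusion systems, $L^\infty$ bounds have been deduced from entropies defined on a bounded set \cite{Jun}, and from sequences of Lyapunov functionals of increasing degree \cite{LM}. For the Keller--Segel system, Li--Yau estimates give another route to such bounds \cite{EFS}, which relies on the potential. Time weights in the Duhamel formula are in the spirit of Kato \cite{Kato}, and the uniqueness proof uses a device of Brezis \cite{Bre94}. We are not aware of an earlier use of the entropy \eqref{defh}, or of the marginal estimate \eqref{marg} for this model.

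\section{A priori estimates}

We write $Q_T=(0,T)\times\R^2$ and $\|\cdot\|_p$ for the norm of $L^p(\R^2)$. Problem \eqref{pde} is regarded as the case $\eps=0$ of \eqref{reg}. The heat kernel is $H_t(x,y)=g_t(x)g_t(y)$, with $g_t(x)=(4\pi Dt)^{-1/2}e^{-x^2/(4Dt)}$. We shall use
\begin{equation}\label{heat}
\|\partial_xH_t\|_1=\|\partial_yH_t\|_1=\int|g_t'|\ud x=\frac1{\sqrt{\pi Dt}},\qquad \int_0^t\frac{\ud s}{\sqrt{s(t-s)}}=\pi.
\end{equation}
By a \emph{solution} with data $\rho_0\in L^1(\R^2)$ we mean a function $\rho\in L^\infty(0,T;L^1(\R^2))$ whose flux $\vec J=\Fe[\rho]\rho$ lies in $L^1(Q_T)$, and which satisfies the equation and the initial condition in the sense of distributions. By uniqueness for the linear heat equation, the last requirement is equivalent to the Duhamel formula
\begin{equation}\label{Duh}
\rho(t)=H_t\star\rho_0-\int_0^t\big(\partial_xH_{t-s}\star J_x(s)+\partial_yH_{t-s}\star J_y(s)\big)\ud s\qquad\text{for a.e. }t.
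\end{equation}
Integrating \eqref{Duh} over $\R^2$ shows that the mass is conserved.

\subsection{Entropies}\label{sec:entropy}

Given $K>0$ and an integer $n\geq0$, we set, for $s\geq0$,
\begin{equation}\label{defh}
w(s)=\sum_{j=0}^n\Big(\frac sK\Big)^j,\qquad \xi(s)=s\,w(s),\qquad h(s)=s\int_0^sw(\sigma)^3\ud\sigma,\qquad q(s)=sh'(s)-h(s).
\end{equation}
For $n=0$ we get $h(s)=s^2$. As $n\to\infty$, $\xi$ becomes the change of unknown $1/\xi=1/s-1/K$. The reason for this choice is that it sends the level $K$ to infinity, while preserving the equation $\dot s=4s^2$ satisfied by the density along the trajectories when $D=0$.

\begin{lemma}\label{alg}
The function $q$ is increasing, and
\[
s\,q=\xi^3,\qquad h''\geq2(\xi')^2,\qquad \xi\leq s+h/K.
\]
\end{lemma}

\begin{proof}
We have $q=s^2w^3$, which is increasing and satisfies $sq=\xi^3$. Since $\xi'=\sum_{j=0}^n(j+1)(s/K)^j$, comparing coefficients gives $Kw'\leq\xi'\leq w^2$. Therefore
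\[
h''=w^2(2w+3sw')\geq2w^2\xi'\geq2(\xi')^2,\qquad h\geq s\int_0^sKw'\ud\sigma=K(\xi-s).\qedhere
\]
\end{proof}

Let $\eps>0$. The solutions constructed in Section~\ref{sec:reg} satisfy
\begin{equation}\label{class}
\rho\in C([0,T];L^1(\R^2))\cap L^\infty(Q_T)\cap L^2(0,T;H^1(\R^2)),\qquad\partial_t\rho\in L^2(0,T;H^{-1}(\R^2)).
\end{equation}
In this class the usual chain rule holds, as one sees by mollifying in time. Namely, if $\beta'$ is locally Lipschitz and $\beta(0)=\beta'(0)=0$, then $\iint\beta(\rho)\ud z$ is absolutely continuous and
\begin{equation}\label{chain}
\frac{\mathrm d}{\mathrm dt}\iint\beta(\rho)\ud z=-D\iint\beta''(\rho)|\nabla\rho|^2\ud z+\iint\rho\beta''(\rho)\,\Fe[\rho]\cdot\nabla\rho\ud z.
\end{equation}

\begin{prop}\label{Linf}
Assume \eqref{small}. Given $L>0$, fix $K\geq2L$ so large that
\begin{equation}\label{K}
2C_2M_0\,(1+8L/K)<D.
\end{equation}
Let $\eps>0$ and let $\rho\geq0$ be a solution of \eqref{reg} in the class \eqref{class}, with $\|\rho_0\|_1\leq M_0$ and $\|\rho_0\|_\infty\leq L$. Then $\|\rho(t)\|_\infty\leq K$ and $\|\rho(t)\|_2\leq\|\rho_0\|_2$ for all $t\in[0,T]$.
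\end{prop}

\begin{proof}
Let $E(t)=\iint h(\rho(t))\ud z$. We apply \eqref{chain} with $\beta=h$. Since $q'=sh''$ and $\nabla\cdot\Fe[\rho]=-4\Ge\star\rho$, an integration by parts turns the last term into $4\iint q(\rho)\,(\Ge\star\rho)\ud z$. The kernel $\Ge$ is an even probability density and $q$ is increasing, so
\[
\iint q(\rho)\,(\rho-\Ge\star\rho)\ud z=\frac12\iiiint\Ge(z-z')\big(q(\rho(z))-q(\rho(z'))\big)\big(\rho(z)-\rho(z')\big)\ud z\ud z'\geq0.
\]
Lemma~\ref{alg} and \eqref{GNS}, applied to $u=\xi(\rho)$, now yield
\[
E'\leq-2D\|\nabla\xi(\rho)\|_2^2+4\iint\xi(\rho)^3\ud z\leq-2\Big(D-2C_2\big(M_0+E/K\big)\Big)\|\nabla\xi(\rho)\|_2^2.
\]
On $[0,L]$ we have $w\leq2$ and $h(s)\leq8s^2$, hence $E(0)\leq8LM_0$. By \eqref{K}, the bracket is positive when $E$ is below or close to $E(0)$. It follows that $E(t)\leq E(0)$ for all $t$. For $n=0$ this is the $L^2$ estimate. For any $n$ it gives
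\[
\iint\rho\,\Big(\frac\rho K\Big)^n\ud z\leq\iint\xi(\rho)\ud z\leq M_0+\frac{8LM_0}K.
\]
Letting $n\to\infty$, we obtain $\rho(t)\leq K$ a.e.
\end{proof}

\subsection{Marginals}\label{sec:marg}

We measure the marginals with the norm
\[
\|f\|_*=\max\Big\{\operatorname*{ess\,sup}_x\int|f(x,y)|\ud y,\ \operatorname*{ess\,sup}_y\int|f(x,y)|\ud x\Big\}.
\]
Convolution with a probability density increases neither $\|\cdot\|_*$ nor $\|\cdot\|_1$. Since $|F_x[f](x,y)|\leq\int|f(x',y)|\ud x'$, we get, for all $\eps\geq0$,
\begin{equation}\label{Fest}
\|F^{(\eps)}_x[f]\|_\infty\leq\|f\|_*,\qquad\int\sup_x|F_x^{(\eps)}[f](x,y)|\ud y\leq\|f\|_1.
\end{equation}
The same holds with $x$ and $y$ exchanged.

\begin{prop}\label{propmarg}
Let $\eps\geq0$ and let $\rho$ be a solution of \eqref{reg} with $0\leq\rho\leq K$ and $\|\rho_0\|_1\leq M_0$. Then, for a.e. $t\in(0,T)$,
\begin{equation}\label{marg}
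\|\rho(t)\|_*\leq\|H_t\star\rho_0\|_*+2KM_0\sqrt{\frac t{\pi D}}\leq\frac{M_0(1+4Kt)}{\sqrt{4\pi Dt}}.
\end{equation}
Consequently, with a constant $C$ depending only on $D,M_0,K,T$,
\begin{equation}\label{flux}
\|\vec J(t)\|_1+\|\vec J(t)\|_\infty\leq C/\sqrt t.
\end{equation}
\end{prop}

\begin{proof}
We integrate \eqref{Duh} with respect to $y$. The term containing $\partial_yH$ disappears, and there remains
\[
\int\rho(t)\ud y=\int H_t\star\rho_0\ud y-\int_0^tg'_{t-s}\star j(s)\ud s,\qquad j=\int F_x^{(\eps)}[\rho]\,\rho\ud y.
\]
The second estimate in \eqref{Fest} gives $|j|\leq KM_0$. By \eqref{heat}, the time integral is thus at most $2KM_0\sqrt{t/(\pi D)}$ in absolute value. The first term is at most $M_0\sup g_t$. The other marginal is treated in the same way, which proves \eqref{marg}. Then \eqref{flux} follows from the first estimate in \eqref{Fest}.
\end{proof}

\section{Regularized problem}\label{sec:reg}

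\begin{theorem}\label{exist}
Let $\eps>0$ and $0\leq\rho_0\in L^1(\R^2)\cap L^\infty(\R^2)$. For every $T>0$, problem \eqref{reg} has a unique solution with data $\rho_0$. It is non-negative and satisfies \eqref{class}.
\end{theorem}

\begin{proof}
Each component of $\Fe[f]$ is bounded by $\|\Ge\star f\|_*\leq\|f\|_1/(\eps\sqrt{2\pi})$. Let $B(f,u)(t)$ be the time integral in \eqref{Duh} with $\vec J=\Fe[f]u$. By \eqref{heat},
\[
\|B(f,u)(t)\|_p\leq c_\eps\sqrt t\ \sup_{s\leq t}\|f(s)\|_1\ \sup_{s\leq t}\|u(s)\|_p,\qquad p=1,\infty.
\]
The case $p=1$, used on successive short intervals, gives uniqueness. If $c_\eps\sqrt\tau\|\rho_0\|_1\leq1/8$, then $f\mapsto H_t\star\rho_0-B(f,f)$ is a contraction of the closed subset of $C([0,\tau];L^1(\R^2))$ defined by $\|f(t)\|_p\leq2\|\rho_0\|_p$, $p=1,\infty$. Let $\rho$ be its fixed point.

The function $\rho$ solves the heat equation with data in $L^2(\R^2)$ and source $-\nabla\cdot\vec J\in L^2(0,\tau;H^{-1}(\R^2))$. By J.-L.~Lions' theorem \cite[Th.~10.9]{Bre}, such a solution lies in $L^2(0,\tau;H^1)$ and has its time derivative in $L^2(0,\tau;H^{-1})$. Thus \eqref{class} holds on $[0,\tau]$. For $u=\min(\rho,0)$, identity \eqref{chain} gives
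\[
\frac12\frac{\mathrm d}{\mathrm dt}\|u\|_2^2=-D\|\nabla u\|_2^2+\iint u\,\Fe[\rho]\cdot\nabla u\ud z\leq\frac{\|\Fe[\rho]\|_\infty^2}{4D}\|u\|_2^2,
\]
so that $\rho\geq0$ by Gr\"onwall's lemma. Hence $\|\rho(\tau)\|_1=\|\rho_0\|_1$, and the construction can be repeated indefinitely with the same step $\tau$.
\end{proof}

\section{Convergence of $\re$}\label{sec:conv}

From now on $\eps$ runs through a sequence tending to $0$, and $\re$ denotes the solution of \eqref{reg} with data $\re_0$.

\begin{theorem}\label{main}
Let $(\re_0)$ be a sequence of non-negative functions, bounded in $L^\infty(\R^2)$, with $\iint\re_0\ud z\leq M_0$ and $D>2C_2M_0$. Assume that it is tight:
\begin{equation}\label{tight}
\lim_{R\to\infty}\ \sup_\eps\iint_{|z|>R}\re_0\ud z=0.
\end{equation}
Let $T>0$. Then there is a subsequence along which, for every $1\leq p<\infty$,
\[
\re\to\rho\quad\text{strongly in }L^p(Q_T)\text{ and in }C([0,T];L^p(\R^2)\text{-weak}).
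\]
The limit $\rho$ is a bounded non-negative solution of \eqref{pde}--\eqref{force}, and its data $\rho_0$ is the weak limit of $\re_0$. Moreover, $\re\to\rho$ strongly in $C([\tau,T];L^p(\R^2))$ for every $0<\tau<T$.
\end{theorem}

A diagonal extraction provides one subsequence for all $T$, and thus a global solution.

\begin{remark}\label{rk}
A bound on the second moments, as used in \cite{BCG}, implies \eqref{tight}. Conversely, the conclusion of the theorem with $p=1$ and $t=0$ says that a subsequence of the data converges weakly in $L^1(\R^2)$, so this subsequence is tight. Hence the conclusion holds \emph{if and only if} the data have a tight subsequence.

For an explicit counterexample without \eqref{tight}, take $\re_0=f(x-1/\eps,y)$, where $f\geq0$ is bounded and $0<\|f\|_1\leq M_0$. The $\re$ are translates of the solutions with the fixed data $f$. By the theorem, the latter converge along subsequences to non-zero limits. Therefore $\re$ has no strongly convergent subsequence in any $L^p(Q_T)$.
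\end{remark}

\subsection{Compactness}

We use Scheff\'e's lemma in the following form: if $f_k\to f$ a.e. and $\|f_k\|_{L^1}\to\|f\|_{L^1}<\infty$, then $f_k\to f$ in $L^1$.

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{exist} and Propositions~\ref{Linf} and~\ref{propmarg}, we have $0\leq\re\leq K$, and the fluxes $\Je=\Fe[\re]\re$ satisfy \eqref{flux}, with $K$ and $C$ independent of $\eps$.

\medskip\noindent\emph{Step 1: definition of the limit.}
We extract a subsequence such that
\[
\re_0\rightharpoonup\rho_0\ \text{ weakly-$\star$ in }L^\infty(\R^2),\qquad \sqrt t\,\Je\rightharpoonup\sqrt t\,\vec J\ \text{ weakly-$\star$ in }L^\infty(Q_T).
\]
By \eqref{tight}, $\iint\re_0\ud z\to\iint\rho_0\ud z$. By lower semicontinuity, $\int_I\sqrt t\,\|\vec J(t)\|_1\ud t\leq C|I|$ for every interval $I\subset(0,T)$, so $\|\vec J(t)\|_1\leq C/\sqrt t$ a.e. We set $\rho(0)=\rho_0$ and, for $0<t\leq T$, we \emph{define} $\rho(t)$ by \eqref{Duh} with these $\rho_0$ and $\vec J$. By \eqref{heat} and Fubini's theorem, $\rho(t)$ is integrable and has the same integral as $\rho_0$. Thus, for any sequence $t_\eps\to t$ in $[0,T]$,
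\begin{equation}\label{mass}
\iint\re(t_\eps)\ud z=\iint\re_0\ud z\longrightarrow\iint\rho_0\ud z=\iint\rho(t)\ud z.
\end{equation}

\noindent\emph{Step 2: convergence of the densities.}
Let $t_\eps\to t>0$ and fix $z$. In \eqref{Duh}, the value $\re(z,t_\eps)$ is obtained by testing $\re_0$ against $H_{t_\eps}(z-\cdot)$, and $\sqrt s\,\Je$ against $k_{t_\eps}$, where
\[
k_t(z',s)=\mathbf 1_{s<t}\,s^{-1/2}\,\nabla H_{t-s}(z-z').
\]
By \eqref{heat}, each component of $k_t$ has norm $\sqrt{\pi/D}$ in $L^1(Q_T)$, whatever $t$. Scheff\'e's lemma gives $k_{t_\eps}\to k_t$ in $L^1(Q_T)$, and likewise $H_{t_\eps}\to H_t$ in $L^1(\R^2)$. The weak-$\star$ convergences of Step~1 therefore imply $\re(z,t_\eps)\to\rho(z,t)$. In particular $0\leq\rho\leq K$. By \eqref{mass} and Scheff\'e's lemma again, $\re(t_\eps)\to\rho(t)$ in $L^1(\R^2)$. Since these functions are bounded by $K$, they converge in every $L^p(\R^2)$ with $p<\infty$.

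Now let $t_\eps\to0$. For $\varphi\in C_c^\infty(\R^2)$, the equation and \eqref{flux} give
\[
\iint\big(\re(t_\eps)-\re_0\big)\varphi\ud z=\int_0^{t_\eps}\!\!\iint\big(D\re\Delta\varphi+\Je\cdot\nabla\varphi\big)\ud z\ud s\longrightarrow0.
\]
Since $0\leq\re\leq K$, it follows that $\re(t_\eps)\rightharpoonup\rho_0$ weakly-$\star$ in $L^\infty(\R^2)$. By \eqref{mass}, the mass of $\re(t_\eps)$ outside any ball then converges to that of $\rho_0$. Hence $\re(t_\eps)\rightharpoonup\rho_0$ weakly in every $L^p(\R^2)$, $1\leq p<\infty$.

These two statements hold along any subsequence and for any convergent sequence of times. By compactness of the time interval, this amounts to convergence in $C([\tau,T];L^p(\R^2))$ and in $C([0,T];L^p(\R^2)\text{-weak})$. Convergence in $L^p(Q_T)$ follows by dominated convergence in time.

\medskip\noindent\emph{Step 3: identification of the flux.}
By Step~2, $\Ge\star\re-\rho\to0$ in $L^1(Q_T)$. The second estimate in \eqref{Fest} shows that $\vec F[\rho]$ is locally integrable and that
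\[
\Fe[\re]-\vec F[\rho]=\vec F[\Ge\star\re-\rho]\longrightarrow0\quad\text{in }L^1_{\rm loc}(Q_T).
\]
As $\re\to\rho$ a.e. and $0\leq\re\leq K$, we deduce that $\Je\to\vec F[\rho]\rho$ in $L^1_{\rm loc}(Q_T)$. Thus $\vec J=\vec F[\rho]\rho$, and the formula which defines $\rho$ says that $\rho$ solves \eqref{pde}.
\end{proof}

\subsection{Uniqueness}\label{sec:uniq}

\begin{theorem}\label{uniq}
For any $D>0$ and any $0\leq\rho_0\in L^1(\R^2)\cap L^\infty(\R^2)$, problem \eqref{pde} has at most one bounded non-negative solution.
\end{theorem}

\begin{proof}
Let $\rho_1,\rho_2$ be two such solutions, and let $\eta>0$. We split $\rho_0$ into a bounded compactly supported part, for which $\|\cdot\|_*$ is finite, and a part with small mass. The first inequality in \eqref{marg} then provides $C_\eta$ such that $\|\rho_i(t)\|_*\leq C_\eta+\eta/\sqrt t$ a.e. on $(0,T)$.

The difference of the fluxes is $\vec F[\rho_1](\rho_1-\rho_2)+\vec F[\rho_1-\rho_2]\rho_2$. By \eqref{Fest}, each of its components has $L^1$ norm at most $(\|\rho_1\|_*+\|\rho_2\|_*)\,u$, where $u(t)=\|\rho_1(t)-\rho_2(t)\|_1$. Hence \eqref{Duh} yields
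\[
u(t)\leq\frac4{\sqrt{\pi D}}\int_0^t\frac{C_\eta+\eta/\sqrt s}{\sqrt{t-s}}\,u(s)\ud s.
\]
For $\lambda>0$, the finite quantity $U=\operatorname{ess\,sup}_t e^{-\lambda t}u(t)$ therefore satisfies
\[
U\leq\frac4{\sqrt{\pi D}}\Big(C_\eta\sqrt{\pi/\lambda}+\pi\eta\Big)U.
\]
Choosing $\eta$ small and then $\lambda$ large, we get $U=0$.
\end{proof}

\begin{coro}
In the setting of Theorem~\ref{main}, if $\re_0\rightharpoonup\rho_0$ weakly in $L^1(\R^2)$, then the whole sequence $(\re)$ converges. If $\re_0\to\rho_0$ strongly in $L^1(\R^2)$, then $\re\to\rho$ in $C([0,T];L^1(\R^2))$.
\end{coro}

\begin{proof}
The first claim follows from Theorems~\ref{main} and~\ref{uniq}. For the second, it remains to improve Step~2 when $t_\eps\to0$. We know that $\re(t_\eps)\rightharpoonup\rho_0$ weakly in $L^2(\R^2)$, and Proposition~\ref{Linf} gives $\|\re(t_\eps)\|_2\leq\|\re_0\|_2\to\|\rho_0\|_2$. So the convergence is strong in $L^2(\R^2)$, hence a.e. along subsequences. By \eqref{mass} and Scheff\'e's lemma, it is strong in $L^1(\R^2)$.
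\end{proof}

\end{document}
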